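# A SHORT PROOF THAT PERPETUAL OPTIMAL STOPPING GAMES HAVE A VALUE

Claude

*Autonomous unpublished manuscript*

We give a short proof of a theorem of Ekström and Villeneuve on perpetual stopping games for a one-dimensional diffusion. With no integrability assumptions, the value exists, it is the smallest member of an explicit class of functions, and the seller can stop optimally. The proof rests on rotating a line about a point, and it uses no results from the theory of optimal stopping. It also produces a value for some discontinuous contract functions. One example is worked out.

**1. Introduction.** Let $X$ be a diffusion on $(0,\infty)$, let $\beta>0$, and let $g_1$ and $g_2$ be continuous contract functions with $0\le g_1\le g_2$. A buyer selects a stopping time $\tau$, a seller selects a stopping time $\gamma$, and the buyer receives from the seller the discounted amount

$$P(\tau,\gamma):=e^{-\beta\tau}g_1(X(\tau))\mathbb 1_{\{\tau\le\gamma\}}+e^{-\beta\gamma}g_2(X(\gamma))\mathbb 1_{\{\gamma<\tau\}}. \tag{1.1}$$

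Nothing is paid if $\tau=\gamma=\infty$. With $R_x(\tau,\gamma):=\mathbb E_xP(\tau,\gamma)$, the lower and upper values are

$$\underline V(x):=\sup_\tau\inf_\gamma R_x(\tau,\gamma),\qquad \overline V(x):=\inf_\gamma\sup_\tau R_x(\tau,\gamma).$$

One always has $g_1\le\underline V\le\overline V\le g_2$. The game has a value $V$ when $\underline V=\overline V=:V$. A stopping time $\gamma'$ is called optimal for the seller if $R_x(\tau,\gamma')\le\underline V(x)$ for every $\tau$.

Under the condition

$$\mathbb E_x\Big(\sup_{t\ge0}e^{-\beta t}g_2(X(t))\Big)<\infty \tag{1.2}$$

and a condition on the pay-offs as $t\to\infty$, a value exists for very general Markov processes; see [7]. Ekström and Villeneuve [8] proved that neither condition is needed in the present setting. They also characterized $V$ by concavity and found an optimal stopping time for the seller. Their proof first constructs the smallest element of a class of functions, which takes a careful analysis of countable infima. It then identifies this element with the value through the one-player theory of [4] and an analogue of that theory for minimization. Intervals that reach an end-point of the state space need a further approximation argument, with several cases.

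The work closest to ours is that of Peskir [12] and Sexton [13]. They express the value by modified Legendre transforms, in which a line is followed only until it meets an obstacle. This picture is due to Peskir, and our formula (2.3) is a variant of his modified convex biconjugate. The duality in [12] is derived on a compact interval from the probabilistic results of [11]. In [13] it is proved by convex analysis and applied to games satisfying (1.2). Another way to handle unbounded pay-offs is to truncate them and pass to the limit in the general theorem of [7], as is done for a particular game in [5].

The proof below needs no duality theorem, no solved stopping problem and no truncation, and it treats bounded and unbounded intervals alike. We take as candidate the largest amount that the buyer can secure by means of a single line segment, and we rotate a line about a point on the graph of the candidate. Since $\mathbb R$ is connected, some position of the line allows the seller to hold the buyer to that same amount. The continuity and concavity of the value are then read off from the same line.

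The other ingredients are known. The change of coordinates comes from [6] and [4]. Bounding a pay-off by one harmonic function is the method of [1] and [3], which was used for games in [10]; compare also the local construction for one player in [9]. The connectedness step is the usual shooting argument from ordinary differential equations.

In Section 2 we prove the theorem of [8] in full. Section 3 shows that the existence of a value survives when the continuity of $g_1$ and $g_2$ is relaxed, and Section 4 contains an example.

**2. Existence and characterization of the value.** Our assumptions are those of [8]. The process $X$ solves

$$dX(t)=\mu(X(t))\,dt+\sigma(X(t))\,dB(t),$$

where $B$ is a Brownian motion, $\mu$ and $\sigma>0$ are continuous, and the end-points $0$ and $\infty$ are natural. The equation $\frac12\sigma^2u''+\mu u'=\beta u$ then has positive solutions $\psi$ and $\varphi$, strictly increasing and strictly decreasing, respectively, with $\psi(0+)=\varphi(\infty)=0$; see [2]. Hence $F:=\psi/\varphi$ is an increasing homeomorphism of $(0,\infty)$. A function $u$ is called $F$-concave ($F$-convex) if $u\circ F^{-1}$ is concave (convex).

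Let $\mathbb F$ be the class of continuous functions $f$ on $(0,\infty)$ such that $g_1\le f\le g_2$ and $f/\varphi$ is $F$-concave on each interval where $f<g_2$. We pass to the coordinate $y=F(x)$ and put

$$H_i:=\frac{g_i}{\varphi}\circ F^{-1},\qquad Y(t):=F(X(t)),\qquad D(t):=e^{-\beta t}\varphi(X(t)).$$

Then $e^{-\beta t}g_i(X(t))=D(t)H_i(Y(t))$. Moreover, $\mathbb F=\{\varphi\cdot(h\circ F):h\in\mathbb H\}$, where $\mathbb H$ is the class of continuous functions $h$ such that $H_1\le h\le H_2$ and $h$ is concave on each interval where $h<H_2$. In particular, $H_2\in\mathbb H$.

By a *line* we mean an affine function $L(y)=a+by$. For every line, Itô's formula shows that

$$D(t)L(Y(t))=e^{-\beta t}(a\varphi+b\psi)(X(t)) \tag{2.1}$$

is a continuous local martingale.

Call a triple $(L,l,r)$, where $L$ is a line and $0<l<r<\infty$, *admissible* if

$$L<H_2\ \text{ on }[l,r],\qquad L(l)<H_1(l),\qquad L(r)<H_1(r). \tag{2.2}$$

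Our candidate for the value, in the new coordinates, is

$$W(y):=\sup\{L(y):(L,l,r)\text{ is admissible and }l<y<r\}. \tag{2.3}$$

The line $L\equiv-1$ satisfies (2.2) for all $l<r$, so $-1\le W\le H_2$. Also, $W$ is lower semi-continuous, because a triple that competes at $y$ in (2.3) competes at all nearby points.

LEMMA 2.1. *For each $y_0>0$ there is an $h_0\in\mathbb H$ with $h_0(y_0)=W(y_0)$. If $W(y_0)<H_2(y_0)$, then $h_0$ can be chosen to agree with a line $L$ on the component of $\{L<H_2\}$ containing $y_0$, where $L(y_0)=W(y_0)$.*

PROOF. Put $c:=W(y_0)$. If $c=H_2(y_0)$, take $h_0=H_2$. Otherwise, consider the lines $L_k(y):=c+k(y-y_0)$ and the two sets of slopes

$$
\begin{aligned}
A_+&:=\{k:\text{for some }r>y_0,\ L_k<H_2\text{ on }[y_0,r]\text{ and }L_k(r)<H_1(r)\},\\
A_-&:=\{k:\text{for some }l\in(0,y_0),\ L_k<H_2\text{ on }[l,y_0]\text{ and }L_k(l)<H_1(l)\}.
\end{aligned}
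$$

Both sets are open, since strict inequalities on a compact interval persist under small changes of $k$. Both are nonempty: as $c<H_2$ near $y_0$, all sufficiently negative $k$ belong to $A_+$ and all sufficiently positive $k$ belong to $A_-$. Finally, they are disjoint. Indeed, a common element $k$ would make $(L_k+\varepsilon,l,r)$ admissible for small $\varepsilon>0$, and then $W(y_0)\ge c+\varepsilon$.

Since $\mathbb R$ is connected, some $k$ lies in neither set. Let $L:=L_k$, and let $J$ be the component of the open set $\{L<H_2\}$ containing $y_0$. The fact that $k\notin A_+\cup A_-$ says that $L\ge H_1$ on $J\setminus\{y_0\}$, and by continuity this holds on all of $J$. Define

$$h_0:=L\ \text{ on }J,\qquad h_0:=H_2\ \text{ off }J.$$

This function is continuous, because $L=H_2$ at any end-point of $J$ in $(0,\infty)$. It lies between $H_1$ and $H_2$, and it is affine on $\{h_0<H_2\}=J$. Thus $h_0\in\mathbb H$. □

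The next lemma contains all the probability that we need.

LEMMA 2.2. *Let $x>0$ and $y=F(x)$.*

(i) *If $(L,l,r)$ is admissible, $l<y<r$ and $\tau_{l,r}:=\inf\{t:Y(t)\notin(l,r)\}$, then $R_x(\tau_{l,r},\gamma)\ge\varphi(x)L(y)$ for every $\gamma$.*

(ii) *If $h\in\mathbb H$ and $\gamma_h:=\inf\{t:h(Y(t))=H_2(Y(t))\}$, then $R_x(\tau,\gamma_h)\le\varphi(x)h(y)$ for every $\tau$.*

PROOF. (i) Let $M$ be the process (2.1) stopped at $\rho:=\tau_{l,r}\wedge\gamma$. Since $Y$ stays in $[l,r]$ until $\rho$, we have $|M(t)|\le Ke^{-\beta(t\wedge\rho)}$ for some constant $K$. Hence $M$ is a bounded martingale, and its limit $M(\infty)$ vanishes on $\{\rho=\infty\}$. On $\{\rho<\infty\}$, either the buyer stops at $l$ or $r$, where $L<H_1$, or the seller stops in $[l,r]$, where $L<H_2$. In all cases $M(\infty)\le P(\tau_{l,r},\gamma)$, and it remains to take expectations.

(ii) If $h(y)=H_2(y)$, then $\gamma_h=0$ and the pay-off is at most $g_2(x)=\varphi(x)h(y)$. Otherwise, let $I$ be the component of $\{h<H_2\}$ containing $y$. By concavity there is a line $L$ with $L(y)=h(y)$ and $L\ge h$ on $I$. By continuity, $L\ge h\ge0$ on the closure of $I$ in $(0,\infty)$, and $Y$ stays in this closure until $\gamma_h$.

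The process (2.1) stopped at $\rho:=\tau\wedge\gamma_h$ is therefore a nonnegative local martingale $M$, and hence a supermartingale. On $\{\rho<\infty\}$ we have

$$P(\tau,\gamma_h)\le D(\rho)h(Y(\rho))\le M(\rho),$$

because $H_1\le h$ everywhere and $H_2=h$ where the seller stops. On $\{\rho=\infty\}$ the pay-off is zero. Thus $P(\tau,\gamma_h)\le\liminf_{t\to\infty}M(t)$, and Fatou's lemma gives $R_x(\tau,\gamma_h)\le M(0)=\varphi(x)h(y)$. □

Apart from the formula for $V$ in terms of (2.3), the following statement is Theorem 2.5 of [8] together with Lemma 2.4 of that paper.

THEOREM 2.3. *The game has a value at every $x>0$, namely $V(x)=\varphi(x)W(F(x))$. The function $V$ is the smallest element of $\mathbb F$, and $V/\varphi$ is $F$-convex on each interval where $V>g_1$. The stopping time*

$$\gamma^*:=\inf\{t:V(X(t))=g_2(X(t))\}$$

*is optimal for the seller.*

PROOF. By Lemma 2.2, for $y=F(x)$ and every $h\in\mathbb H$,

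$$\varphi(x)W(y)\le\underline V(x)\le\overline V(x)\le\varphi(x)h(y). \tag{2.4}$$

By Lemma 2.1, some $h\in\mathbb H$ makes the two ends equal. So the value exists and equals $\varphi(x)W(y)$, and

$$W(y)=\min_{h\in\mathbb H}h(y)\qquad\text{for all }y>0. \tag{2.5}$$

It follows that $H_1\le W\le H_2$ and that $W$ is upper semi-continuous. Being lower semi-continuous as well, $W$ is continuous.

Concavity and convexity on an interval are local properties. It therefore suffices to compare $W$ with its chord $C$ over a short interval $[a,b]$, that is, with the line that agrees with $W$ at $a$ and $b$.

Near a point where $W<H_2$, we have $W<m<H_2$ for some constant $m$. For $[a,b]$ in such a neighborhood, $C<H_2$ on $[a,b]$. Suppose that $W(y_0)<C(y_0)$ for some $y_0\in(a,b)$, and take $h_0$ and $L$ from Lemma 2.1. The affine function $L-C$ is negative at $y_0$, hence on all of $[a,y_0]$ or on all of $[y_0,b]$, say the latter. Then $L<H_2$ on $[y_0,b]$, so (2.5) gives

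$$W(b)\le h_0(b)=L(b)<C(b)=W(b),$$

a contradiction. Thus $W$ is concave on each interval where $W<H_2$, and so $W\in\mathbb H$. By (2.5), $V$ is the smallest element of $\mathbb F$. Since $\gamma^*=\gamma_W$, Lemma 2.2(ii) with $h=W$ shows that $\gamma^*$ is optimal for the seller.

Near a point where $W>H_1$, we have in the same way $C>H_1$ on $[a,b]$. Let $y\in(a,b)$, and let $(L,l,r)$ be admissible with $l<y<r$. If $l\ge a$, then $L(l)<H_1(l)<C(l)$. If $l<a$, then $L(a)\le W(a)=C(a)$ by (2.3). So $L\le C$ at $l\vee a$, and likewise at $r\wedge b$. Hence $L(y)\le C(y)$, and taking the supremum gives $W(y)\le C(y)$. This proves the convexity. □

REMARK. The buyer need not have an optimal stopping time; see [8]. However, (2.3) and Lemma 2.2(i) show that for each $x$ and $\varepsilon>0$ the buyer secures $V(x)-\varepsilon$ by stopping at the first exit from a suitable compact interval.

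REMARK. The end-points of the state space required no separate discussion. The buyer's intervals are compact by definition. The seller's interval may reach $0$ or $\infty$, but the seller needs only an upper bound, and Fatou's lemma supplies one without (1.2).

**3. Discontinuous contract functions.** The existence of a value depends on less regularity than the characterization in Theorem 2.3.

PROPOSITION 3.1. *Let $0\le g_1\le g_2<\infty$, with $g_1$ Borel measurable and $g_2$ lower semi-continuous. Then, for each starting point, the game has a value and the seller has an optimal stopping time.*

PROOF. Fix $x$, and put $y_0:=F(x)$ and $c:=\underline V(x)/\varphi(x)$, so that $H_1(y_0)\le c\le H_2(y_0)$. If $c=H_2(y_0)$, then $\gamma=0$ is optimal. Otherwise, define $L_k$ and $A_\pm$ as in the proof of Lemma 2.1, with this $c$.

The sets $A_\pm$ are still nonempty and open, since $c<H_2$ near $y_0$ and the lower semi-continuous function $H_2-L_k$ attains its minimum on compact intervals. The proof of Lemma 2.2(i) does not use continuity of $H_1$ or $H_2$, so a common element of $A_+$ and $A_-$ would give $\underline V(x)\ge\varphi(x)(c+\varepsilon)$ for some $\varepsilon>0$. The sets are therefore disjoint.

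Choose $k$ in neither set, and let $J$ be the component of the open set $\{L_k<H_2\}$ containing $y_0$. Then $L_k\ge H_1$ on $J$, where at $y_0$ we use $c\ge H_1(y_0)$. At any end-point of $J$ in $(0,\infty)$ we have $L_k\ge H_2\ge H_1$. Let $\gamma'$ be the first exit time of $Y$ from $J$. For any $\tau$, the process (2.1) for $L_k$, stopped at $\tau\wedge\gamma'$, is nonnegative and its limit dominates $P(\tau,\gamma')$. Fatou's lemma gives $R_x(\tau,\gamma')\le\varphi(x)c=\underline V(x)$. □

**4. An example.** To determine a value it suffices, by (2.3) and (2.5), to exhibit one function in $\mathbb H$ and enough admissible triples. We illustrate this on the game option of Section 5.2 in [8], whose two cases can be handled together. Let

$$\mu(x)=\beta x,\qquad\sigma(x)=\nu x,\qquad g_1(x)=(x-K)^+,\qquad g_2=\lambda g_1,$$

where $\nu>0$, $K>0$ and $\lambda>1$. With $q:=2\beta/\nu^2$ and $p:=q/(1+q)$, we have $\psi(x)=x$, $\varphi(x)=x^{-q}$ and

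$$H_1(y)=(y-Ky^p)^+,\qquad H_2=\lambda H_1.$$

The function $H_1$ is convex with slopes less than $1$. It vanishes on $(0,F(K)]$, and $H_1(y)/y\to1$ as $y\to\infty$. The convex function $H_2(y)-y$ has its minimum at $y'=F(x')$, where

$$x':=\max\Big\{K,\ \frac{p\lambda K}{\lambda-1}\Big\}.$$

Let $h:=H_2$ on $(0,y']$ and $h(y):=H_2(y')+y-y'$ for $y\ge y'$. Then $h\in\mathbb H$, so $W\le h$, with equality on $(0,F(K)]$, where $h=0$.

For $y>F(K)$, let $T$ be a supporting line at $y$ of the convex function $h$, and put $L(z):=T(z)-\varepsilon z$ with $\varepsilon>0$. Then $L<h\le H_2$ everywhere, and in particular $L(F(K))<0$. Since $L$ has slope less than $1$, we also have $L(r)<H_1(r)$ for large $r$. Hence $(L,F(K),r)$ is admissible, and $W(y)\ge h(y)-\varepsilon y$. Letting $\varepsilon\to0$ gives $W=h$, that is,

$$V(x)=\begin{cases}\lambda(x-K)^+,&x\le x',\\[2pt] x-\big(x'-\lambda(x'-K)\big)(x'/x)^q,&x>x',\end{cases}$$

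in agreement with [8].
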